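\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{{\bf Z}}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\e}{{\bf e}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\conv}{\operatorname{conv}}

\keywords{Maxwell operator, lattice, anisotropic medium, inverse scattering}

\title[Inverse scattering for lattice Maxwell equations]
{Inverse scattering for Maxwell's equations on the cubic lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip 14pt

\begin{abstract}
We prove that the scattering amplitude of the discrete Maxwell system on $\Z^3$, at one frequency below a cut-off, determines a finitely supported perturbation of the medium. The unknown is a full $6\times6$ matrix at each site, and the background is any homogeneous positive definite medium. The cut-off is the top of the spectrum unless the Fresnel polynomial is a product of two different quadrics. For backgrounds given by a real permittivity and permeability, uniqueness fails above the cut-off. We also recover the medium in an arbitrary finite set from boundary data at any nonzero complex frequency, by solving one linear system per lattice layer.
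\end{abstract}

\maketitle


\section{Introduction}

\subsection{The continuous Maxwell system}
This paper concerns the recovery of an electromagnetic medium on a lattice from waves of a single frequency. We first describe the problem in $\R^3$, where the time-harmonic equations are
\begin{equation}
{\rm curl}\,E=i\omega B,\quad {\rm curl}\,H=-i\omega D,\qquad
\begin{pmatrix}D\\ B\end{pmatrix}=M\begin{pmatrix}E\\ H\end{pmatrix},\quad
M=\begin{pmatrix}\varepsilon&\xi\\ \zeta&\mu\end{pmatrix}.
\label{Continuous}
\end{equation}
The $3\times3$ blocks $\varepsilon$ and $\mu$ are the permittivity and the permeability. The medium is called {\it bianisotropic} when the coupling blocks $\xi,\zeta$ are allowed to be nonzero.

For sufficiently smooth scalar $\varepsilon,\mu$ and $\xi=\zeta=0$, boundary data at one frequency determine the medium. This is due to Ola, P\"aiv\"arinta and Somersalo \cite{OPS}. Colton and P\"aiv\"arinta \cite{CP} treated scattering data for constant $\mu$. Both proofs use exponentially growing solutions of the type constructed in \cite{SU}. For matrix coefficients uniqueness is false, since a diffeomorphism equal to the identity outside a compact set changes $M$ and leaves the exterior fields unchanged. Positive results under geometric assumptions were obtained by Kenig, Salo and Uhlmann \cite{KSU}.

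\subsection{Maxwell's equations on the lattice}
Replacing the derivatives in (\ref{Continuous}) by central differences, we obtain for $u=(E,H):\Z^3\to\C^6$ the system
\begin{equation}
\begin{pmatrix}-P\times H\\ P\times E\end{pmatrix}=\omega M(n)u,\qquad
(P_ju)(n)=\frac{u(n+\e_j)-u(n-\e_j)}{2i}.
\label{Lattice}
\end{equation}
If $M(n)$ is diagonal, (\ref{Lattice}) splits into eight copies of Yee's scheme \cite{Yee}. If $\xi=\zeta=0$, it splits into two copies of Lebedev's scheme, which is used to compute fields in anisotropic media \cite{DDH}.

For diagonal backgrounds, Poisson \cite{Po1} proved the limiting absorption principle for (\ref{Lattice}), and Isozaki and Poisson \cite{IP} proved a Rellich type theorem. The inverse scattering problem is proposed in the conclusion of \cite{Po1}, and inverse problems are the stated motivation of \cite{IP}. The inverse boundary value problem for diagonal media in a bounded paving was treated in \cite{Po2}. We know of no earlier uniqueness theorem for scattering data, and of none for non-diagonal media.

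Two features separate (\ref{Lattice}) from the discrete Schr\"odinger equation. The matrices linking neighboring sites are singular, so the equation at a site cannot be solved for the value at one of its neighbors. The missing information comes from the divergence equations, in which the unknown $M$ is a leading coefficient. Moreover, off-diagonal entries of $M$ couple the eight Yee systems to each other.

We handle both by slicing $\Z^3$ into the layers $n_1+n_2+n_3=t$. We show that a solution vanishing below a layer can take any value in $\C^6$ at a prescribed site of that layer. We also show that a nonzero source lying in one layer never produces a finitely supported field. If two media had the same data, their difference applied to a suitable solution of the first kind would be a source contradicting the second fact.

\subsection{Main results}
The medium is subject to the nondegeneracy condition (A) of \S2, which holds whenever $M(n)$ has positive definite real part. In the scattering problem the medium is also passive and equals a constant Hermitian matrix $M_0>0$ outside a finite set. The background has a spectrum $[-\omega_+,\omega_+]$ and a cut-off frequency $\omega_*\le\omega_+$, defined in \S3. We have $\omega_*=\omega_+$ unless the Fresnel polynomial is a product of two non-proportional quadrics. We prove the following.

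\begin{itemize}
\item The scattering amplitude at any one regular frequency $\omega\in(0,\omega_*)$ determines all 36 entries of $M(n)$ at every site (Theorem \ref{ThScattering}). No smallness is assumed, and there is no gauge freedom. Almost every frequency is regular. In vacuum, every $\omega\in(0,\omega_+)$ is allowed.

\item For any finite set $\Omega$ and any $\omega\in\C\setminus\{0\}$, the tangential Cauchy data determine $M$ in $\Omega$ (Theorem \ref{ThBoundary}). In a cube of side $N$, each medium is singled out by fewer than $18N$ suitably chosen Cauchy data, and the order $N$ is optimal.

\item In both problems $M$ is computed by one linear system per layer (Subsection \ref{SubAlgorithm}). The boundary problem is Lipschitz stable on compact sets of media (Theorem \ref{ThStability}).

\item If $M_0={\rm diag}(\varepsilon_0,\mu_0)$ with real symmetric blocks, there are invisible perturbations at every frequency in $(\omega_*,\omega_+)$ (Theorem \ref{ThInvisible}).
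\end{itemize}

For the backgrounds in the last item, this decides the uniqueness question at every regular frequency in $(0,\omega_+)$ other than $\omega_*$. For other backgrounds with $\omega_*<\omega_+$, we leave the range $\omega\ge\omega_*$ open. The mesh size is fixed throughout, and we claim no uniformity in the continuum limit.

\subsection{Plan of the paper}
Section 2 introduces the operator and proves unique continuation. Section 3 contains a division theorem on the Fresnel surface and the construction of the scattering amplitude. In \S4 we pass from the amplitude to Cauchy data. Uniqueness, reconstruction and stability are proved in \S5, and invisible perturbations are constructed in \S6.

\subsection{Related works}
Recovering coefficients along successive diagonals, by means of solutions that vanish on one side of a diagonal, is an idea of Curtis and Morrow \cite{CM}. It was applied to discrete Schr\"odinger operators by Oberlin \cite{Ob}, by Isozaki and Morioka \cite{IM2} on the square lattice, and by Ando, Isozaki and Morioka \cite{AIM2} on the hexagonal lattice. Deng and Jin \cite{DJ} recover conductivities slice by slice in dimensions three and higher. For other inverse problems with matrix weights on graphs, see \cite{GDT}.

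The reduction of scattering data to boundary data through a Rellich type theorem is carried out for scalar operators in \cite{IM2,AIM2}, and our \S4 has the same purpose. Division arguments on the Fermi surface appear in \cite{KV,SV,IM1,AIM1}. For diagonal backgrounds, Theorem \ref{ThDivision} is close to the Rellich type theorem of \cite{IP}, where the failure of that theorem above the cut-off was also found. Lemma \ref{LemUCP} for positive media is likewise contained in \cite{IP}. We give complete proofs, and none of them depends on these papers.

\subsection{Basic notation}
The standard basis of $\Z^3$ is $\e_1,\e_2,\e_3$, and the {\it neighbors} of $n$ are the six sites $n\pm\e_j$. We put
$$
\ell(n)=n_1+n_2+n_3,\qquad \Pi_t=\{n\in\Z^3\,;\,\ell(n)=t\},\qquad Y=(-1,1)^3 .
$$
The space of finitely supported functions $\Z^3\to\C^6$ is denoted by $\D$. The product $a\cdot b=\sum a_kb_k$ is bilinear. For $f\in\D$ and any function $u$,
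$$
\langle f,u\rangle=\sum_nf(n)\cdot\overline{u(n)},\qquad
\widehat f(x)=\sum_nf(n)e^{-in\cdot x}.
$$
We write $\sin x=(\sin x_1,\sin x_2,\sin x_3)$. The convex hull of $K$ in $\R^3$ is $\conv K$, its characteristic function is $\chi_K$, and $\delta_\sigma=\chi_{\{\sigma\}}$. A {\it global solution} is a solution on all of $\Z^3$, with no restriction on growth. The frequency $\omega$ is always nonzero.


\section{Basic properties of the lattice Maxwell operator}

\subsection{Curl and divergence}
For $s\in\C^3$ and $u=(E,H)\in\C^6$, define
$$
A(s)u=(-s\times H,\ s\times E)\in\C^6,\qquad
\Gamma(s)u=(s\cdot E,\ s\cdot H)\in\C^2 .
$$
Put $A_j=A(\e_j)$ and $\Gamma_j=\Gamma(\e_j)$. The matrices $A_j$ are real symmetric, $\Gamma(s)A(s)=0$, and
\begin{equation}
\ker A_j={\rm ran}\,\Gamma_j^T,\qquad
\bigcap_{j=1}^3\ker A_j=\{0\},\qquad
\bigcap_{j=1}^3\ker\Gamma_j=\{0\}.
\label{Kernels}
\end{equation}
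Let $(T_ju)(n)=u(n+\e_j)$, so that $P_j=(T_j-T_j^{-1})/(2i)$. A {\it medium} is a function $M$ on $\Z^3$ with values in the complex $6\times6$ matrices. The system (\ref{Lattice}) is $L_Mu=0$, where
$$
L_M=A(P)-\omega M,\qquad A(P)=\sum_{j=1}^3A_jP_j .
$$
Since the $P_j$ commute, $\Gamma(P)A(P)=0$. This gives the divergence equation
\begin{equation}
L_Mw=f\quad\Longrightarrow\quad\sum_{j=1}^3\Gamma_jP_j(\omega Mw+f)=0.
\label{Divergence}
\end{equation}

\subsection{Assumption on the medium}
We call $M$ {\it admissible} if it satisfies

\medskip\noindent
{\bf (A)} {\it For every site $n$ and $j=1,2,3$, the matrix}
$$
\Gamma_jM(n)\Gamma_j^T=
\begin{pmatrix}\varepsilon_{jj}(n)&\xi_{jj}(n)\\ \zeta_{jj}(n)&\mu_{jj}(n)\end{pmatrix}
$$
{\it is invertible.}

\medskip
No symmetry or sign is required. If $M$ is admissible, so is $-M^T$. Remark \ref{RemA} shows that (A) cannot be dropped.

\subsection{Unique continuation}
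In this subsection $M$ is admissible and $\omega\in\C\setminus\{0\}$.

\begin{lemma}\label{LemExposed}
Let $L_Mw=f$, and let $\tau=m\pm\e_j$ be a neighbor of a site $m$. Suppose that $w$ and $f$ vanish at $m$ and at the five other neighbors of $m$. Then
\begin{equation}
A_jw(\tau)=0,\qquad \Gamma_j\big(\omega M(\tau)w(\tau)+f(\tau)\big)=0.
\label{Exposed}
\end{equation}
If also $f(\tau)=0$, then $w(\tau)=0$.
\end{lemma}

Proof. The two identities are the equations $L_Mw=f$ and (\ref{Divergence}) evaluated at $m$. By the first one and (\ref{Kernels}), $w(\tau)=\Gamma_j^Tc$ with $c\in\C^2$. If $f(\tau)=0$, the second one becomes $\Gamma_jM(\tau)\Gamma_j^Tc=0$, and (A) gives $c=0$. \qed

\begin{lemma}\label{LemUCP}
If $w\in\D$ and $L_Mw=f$, then $\supp w\subset\conv(\supp f)$. In particular, $L_M$ is injective on $\D$.
\end{lemma}

Proof. Suppose not. Then for $\theta$ in a nonempty open subset of $\R^3$, the maximum of $\theta\cdot n$ on $\supp w$ exceeds all values of $\theta\cdot n$ on $\supp f$. Choose such a $\theta$ with $|\theta_1|,|\theta_2|,|\theta_3|$ distinct, and let $\tau\in\supp w$ be a point where the maximum is attained. Let $|\theta_j|$ be the largest of the three, and put $m=\tau+({\rm sgn}\,\theta_j)\e_j$.

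At $m$, and at each neighbor of $m$ other than $\tau$, we have $\theta\cdot n>\theta\cdot\tau$. Hence $w$ and $f$ vanish at these sites. Since $f(\tau)=0$ too, Lemma \ref{LemExposed} gives $w(\tau)=0$, a contradiction. \qed


\section{Forward problem}

Throughout this section $\omega>0$, $M_0$ is a constant positive definite Hermitian matrix, and $L_0=A(P)-\omega M_0$.

\subsection{The Fresnel polynomial}
For real $s\neq0$, the matrix $A(s)$ has the double eigenvalues $|s|,0,-|s|$. By the law of inertia, the eigenvalues of the problem $A(s)a=\nu M_0a$ satisfy
$$
\nu_1(s)\ge\nu_2(s)>0=\nu_3(s)=\nu_4(s)>\nu_5(s)\ge\nu_6(s).
$$
They are continuous and positively homogeneous of degree one. Choose eigenvectors $a_k(s)$ depending only on $s/|s|$, with $a_k^*M_0a_l=\delta_{kl}$. Then
\begin{equation}
\big(A(s)-zM_0\big)^{-1}=\sum_{k=1}^6\frac{a_k(s)a_k(s)^*}{\nu_k(s)-z}.
\label{Spectral}
\end{equation}
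Put $\omega_+=\max_{\overline Y}\nu_1$ and $\omega_-=\max_{\overline Y}\nu_2$. The symbol of $A(P)$ is $A(\sin x)$, so $M_0^{-1}A(P)$ has spectrum $[-\omega_+,\omega_+]$ on $\ell^2$.

The {\it Fresnel polynomial} is
$$
Q_\omega(s)=\det\big(A(s)-\omega M_0\big)=\omega^6Q_1(s/\omega).
$$
Its factors are always taken in $\C[s_1,s_2,s_3]$. An {\it aperture} is an open set $U\subset Y$ containing a zero of each irreducible factor of $Q_\omega$. We define the {\it cut-off frequency} by
$$
\omega_*=\sup\{\omega>0\,;\,Y\text{ is an aperture for }Q_\omega\}.
$$

\begin{lemma}\label{LemFresnel}
(1) Each irreducible factor $q$ of $Q_\omega$ has degree $d=2$ or $d=4$. For real $s\ne0$, the polynomial $\rho\mapsto q(\rho s)$ has $d$ real roots, counted with multiplicity, of which $d/2$ are positive. \\
\noindent
(2) $Y$ is an aperture if and only if $\omega<\omega_*$. Moreover $\omega_-\le\omega_*\le\omega_+$. \\
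\noindent
(3) $\omega_*=\omega_+$ unless $Q_1$ is a product of two non-proportional quadrics.
\end{lemma}

Proof. (1) For real $s\neq0$,
\begin{equation}
Q_\omega(\rho s)=\det M_0\prod_{k=1}^6\big(\rho\nu_k(s)-\omega\big).
\label{OnLines}
\end{equation}
This has degree exactly four in $\rho$, and its roots are real and nonzero. Hence $Q_\omega$ has degree four, and its top homogeneous part has no zero in $\R^3\setminus\{0\}$. The top part of $q$ divides that of $Q_\omega$. Therefore $q(\rho s)$ has exactly $d=\deg q$ roots, all real and nonzero, and they depend continuously on $s$. The number of positive roots is then constant on the unit sphere. Replacing $s$ by $-s$ shows that it equals the number of negative roots.

(2) The zero set of each factor is dilated in proportion to $\omega$. Since $Y$ is open and star-shaped, the frequencies for which $Y$ is an aperture form the interval $(0,\omega_*)$. If $\omega<\omega_-$, take $s\in Y$ with $\nu_2(s)>\omega$. Both positive roots of (\ref{OnLines}) are then less than $1$, so by (1) every factor has a zero on the segment from $0$ to $s$. Finally, (\ref{OnLines}) shows that $Q_\omega$ has a zero in $Y$ if and only if $\omega<\omega_+$.

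(3) In the remaining cases, (1) shows that $Q_\omega$ has only one irreducible factor up to constants. That factor has the same zeros as $Q_\omega$. \qed

\subsection{A division theorem}
A {\it plane wave} is a function
$$
\varphi(n)=a\,e^{in\cdot x},\qquad x\in\R^3,\quad a\neq0,\quad\big(A(\sin x)-\omega M_0\big)a=0.
$$
It satisfies $L_0\varphi=0$, and $\langle f,\varphi\rangle=a^*\widehat f(x)$ for $f\in\D$. Let $\mathcal P(U)$ be the set of plane waves with $\sin x\in U$. We call $\sin x/|\sin x|\in S^2$ the {\it direction} of $\varphi$.

\begin{theorem}\label{ThDivision}
Let $U$ be an aperture and $f\in\D$. Suppose that $\langle f,\varphi\rangle=0$ for all $\varphi\in\mathcal P(U)$ with direction outside a null set $Z\subset S^2$. Then $f\in L_0\D$.
\end{theorem}

Proof. Using $\cos^2x_j=1-\sin^2x_j$, write
$$
\widehat f(x)=\sum_{\alpha\in\{0,1\}^3}(\cos x)^\alpha g_\alpha(\sin x),\qquad g_\alpha\in\C[s]^6,
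$$
where $(\cos x)^\alpha=\prod_j(\cos x_j)^{\alpha_j}$. For $s\in Y$, the equation $\sin x=s$ has eight solutions modulo $2\pi\Z^3$. They correspond to the eight choices of signs in $\cos x_j=\pm(1-s_j^2)^{1/2}\ne0$. Applying the hypothesis to all eight, we find for each $g=g_\alpha$ that
\begin{equation}
a_k(s)^*g(s)=0\qquad\text{if}\quad s\in U,\quad s/|s|\notin Z,\quad\nu_k(s)=\omega.
\label{Orthogonal}
\end{equation}

We claim that $h(s)=(A(s)-\omega M_0)^{-1}g(s)$ is a polynomial. Write $h=p/r$, where $p\in\C[s]^6$, $r$ divides $Q_\omega$, and no irreducible factor of $r$ divides all components of $p$. Suppose $r$ has an irreducible factor $q$. The common zeros of $q$ and $p$ form an algebraic set of dimension at most one. The directions of its real points therefore form a null set in $S^2$.

On the other hand, $q$ has a zero in $U$. By Lemma \ref{LemFresnel} (1) and the continuity of roots, every ray from the origin with a nearby direction also meets $\{q=0\}\cap U$. So we can choose $s\in U$ with
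$$
q(s)=0,\qquad p(s)\neq0,\qquad s/|s|\notin Z .
$$
Then $|h(\rho s)|\to\infty$ as $\rho\to1$. But (\ref{Spectral}) gives
$$
h(\rho s)=\sum_{k=1}^6\frac{a_k(s)^*g(\rho s)}{\rho\nu_k(s)-\omega}\,a_k(s).
$$
A denominator that vanishes at $\rho=1$ has a simple zero there, and by (\ref{Orthogonal}) its numerator vanishes too. Thus $h(\rho s)$ stays bounded. This contradiction proves the claim.

Let $h_\alpha$ be the polynomial obtained from $g_\alpha$. Then $\sum_\alpha(\cos x)^\alpha h_\alpha(\sin x)$ equals $\widehat w(x)$ for some $w\in\D$, and $L_0w=f$. \qed

\subsection{Outgoing solutions}
For ${\rm Im}\,z>0$, the operator $R_0(z)=(A(P)-zM_0)^{-1}$ is convolution with
$$
G(n;z)=(2\pi)^{-3}\int_{[-\pi,\pi]^3}e^{in\cdot x}\big(A(\sin x)-zM_0\big)^{-1}dx .
$$
We call $\omega$ {\it regular} if $G(n;\omega+i\eta)$ has a finite limit as $\eta\downarrow0$ for every $n$. By (\ref{Spectral}), each entry of $G(n;\cdot)$ is the Cauchy transform of a finite complex measure. Such transforms have finite boundary values almost everywhere, so almost every $\omega$ is regular.

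\begin{remark}
For $M_0=I$ we have $\omega_*=\omega_+=\sqrt3$, and every $\omega>0$ is regular. Indeed,
$$
(A(s)-z)^{-1}=-\frac1z+\frac{A(s)^2+zA(s)}{z(|s|^2-z^2)},\qquad
\frac{1}{|s|^2-z^2}=i\int_0^\infty e^{it(z^2-|s|^2)}dt
$$
for $z=\omega+i\eta$. Each Fourier coefficient of $e^{-it|\sin x|^2}$ is a product of three one-dimensional integrals with nondegenerate phase. It is therefore $O(t^{-3/2})$, and the limit exists by dominated convergence.
\end{remark}

For the scattering problem we assume (A) and the following.

\medskip\noindent
{\bf (B-1)} {\it $M-M_0$ has finite support.}

\smallskip\noindent
{\bf (B-2)} {\it $M$ is passive, i.e. $(M(n)-M(n)^*)/(2i)\ge0$ for all $n$.}

\smallskip\noindent
{\bf (B-3)} {\it $\omega$ is regular and $0<\omega<\omega_*$.}

\medskip
For $f\in\D$, let $R_0f$ be the pointwise limit of $R_0(\omega+i\eta)f$. Passing to the limit in the identities that define $R_0(z)$, we get
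\begin{equation}
L_0R_0f=f,\qquad R_0L_0f=f,\qquad f\in\D.
\label{Inverse}
\end{equation}

\begin{lemma}\label{LemRellich}
For $f\in\D$ we have ${\rm Im}\langle R_0f,f\rangle\ge0$. If equality holds, then $f\in L_0\D$ and $R_0f\in\D$.
\end{lemma}

Proof. Let $x^{(1)}(s),\dots,x^{(8)}(s)$ be the eight branches of the inverse of $x\mapsto\sin x$ over $Y$. On each of them $dx\ge ds$. Parseval's formula, (\ref{Spectral}) and polar coordinates $s=\rho\theta$ give
$$
(2\pi)^3\,{\rm Im}\langle R_0(\omega+i\eta)f,f\rangle\ge
\int_{S^2}\sum_{l,k}\int_{\rho\theta\in Y}
\frac{\eta\,\big|a_k(\theta)^*\widehat f(x^{(l)}(\rho\theta))\big|^2}
{(\rho\nu_k(\theta)-\omega)^2+\eta^2}\,\rho^2d\rho\,d\theta\ \ge0 .
$$
Suppose $\nu_k(\theta)>0$, and put $\rho_k=\omega/\nu_k(\theta)$. If $\rho_k\theta\in Y$, the inner integral tends to
$$
\frac{\pi\rho_k^2}{\nu_k(\theta)}\,\big|a_k(\theta)^*\widehat f(x^{(l)}(\rho_k\theta))\big|^2
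$$
as $\eta\downarrow0$. If ${\rm Im}\langle R_0f,f\rangle=0$, Fatou's lemma shows that all these limits vanish for almost every $\theta$. Theorem \ref{ThDivision} with $U=Y$ gives $f=L_0w$ with $w\in\D$, and $R_0f=w$ by (\ref{Inverse}). \qed

\subsection{Scattering amplitude}
Put $W=\omega(M-M_0)$, so that $L_M=L_0-W$.

\begin{lemma}\label{LemLS}
(1) If $f\in\D$ and $f=WR_0f$, then $f=0$. \\
\noindent
(2) For each global solution $\varphi$ of $L_0\varphi=0$, there is a unique function $u_\varphi$ with
\begin{equation}
u_\varphi=\varphi+R_0Wu_\varphi .
\label{LS}
\end{equation}
It depends linearly on $\varphi$ and satisfies $L_Mu_\varphi=0$.
\end{lemma}

Proof. (1) Put $u=R_0f$, so that $f=Wu$. By (B-2),
$$
{\rm Im}\langle R_0f,f\rangle=-{\rm Im}\langle Wu,u\rangle\le0 .
$$
Lemma \ref{LemRellich} gives $u\in\D$. Since $L_Mu=f-Wu=0$, Lemma \ref{LemUCP} gives $u=0$, and so $f=0$.

(2) With $f=Wu_\varphi$, the equation (\ref{LS}) is equivalent to $f-WR_0f=W\varphi$. This is a square linear system for a function on $\supp W$, and by (1) it is uniquely solvable. The last assertion follows from (\ref{Inverse}). \qed

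\medskip
For plane waves $\varphi,\psi$ we define the {\it scattering amplitude} by the usual stationary formula
\begin{equation}
\mathcal A_M(\varphi,\psi)=\langle Wu_\varphi,\psi\rangle .
\label{Amplitude}
\end{equation}
Here $\varphi$ is the incident wave. The wave $\psi$ specifies the quasi-momentum and the polarization that are observed.


\section{Scattering amplitude and Cauchy data}

\subsection{Cauchy data and the D-N map}
In this subsection $\omega\in\C\setminus\{0\}$, and $\Omega\subset\Z^3$ is any finite set. A {\it boundary bond} is a pair $(n,m)$ with $n\in\Omega$ and $m=n\pm\e_j\notin\Omega$. Let $\partial\Omega$ be the set of the outer ends $m$. A {\it solution in $\Omega$} is a function $u$ on $\Omega\cup\partial\Omega$ such that $L_Mu=0$ on $\Omega$. Its {\it Cauchy data} are the vectors
$$
A_ju(n),\qquad A_ju(m)
$$
for all boundary bonds. They consist of the components of $E$ and $H$ perpendicular to the bond, that is, tangential to the boundary.

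Let $\mathcal C_M$ be the space of Cauchy data of all solutions in $\Omega$. Let $\mathcal C_M^0\subset\mathcal C_M$ be the subspace coming from global solutions. A medium given only on $\Omega$ is extended by the identity matrix.

If the Dirichlet problem $u=g$ on $\partial\Omega$ is uniquely solvable, the {\it D-N map} $\Lambda_M$ sends $g$ to the inner traces $A_ju(n)$. In that case $\Lambda_M$ determines $\mathcal C_M$.

For a solution $u$ in $\Omega$, define its {\it boundary current} $Ju\in\D$ by
$$
(Ju)(n)=\frac1{2i}\sum_{j=1}^3\sum_{\pm}\pm\big(\chi_\Omega(n\pm\e_j)-\chi_\Omega(n)\big)A_ju(n\pm\e_j).
$$
Only boundary bonds contribute, so $Ju$ is computed from the Cauchy data without knowledge of $M$. Evaluating separately at $n\in\Omega$ and $n\notin\Omega$, we find
\begin{equation}
L_M(\chi_\Omega u)=Ju\qquad\text{on }\Z^3 .
\label{Current}
\end{equation}

\subsection{From the amplitude to the Cauchy data}
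We now assume (A) and (B-1)--(B-3). Let $U,U'$ be apertures.

\begin{lemma}\label{LemRunge}
On any finite set $K$, every global solution of $L_Mu=0$ agrees with a linear combination of the functions $u_\varphi$, $\varphi\in\mathcal P(U)$.
\end{lemma}

Proof. We may assume $K\supset\supp W$. The function $u_0=u-R_0Wu$ satisfies $L_0u_0=0$. Let $f$ be supported in $K$ and orthogonal to $\mathcal P(U)$. By Theorem \ref{ThDivision}, $f=L_0w$ with $w\in\D$, and hence
$$
\langle f,u_0\rangle=\langle w,L_0u_0\rangle=0 .
$$
Since $K$ is finite, it follows that $u_0$ agrees on $K$ with a linear combination $\varphi$ of elements of $\mathcal P(U)$. We have
$$
u-u_\varphi=(u_0-\varphi)+R_0W(u-u_\varphi).
$$
Multiplying by $W$ and applying Lemma \ref{LemLS} (1), we get $W(u-u_\varphi)=0$. So $u-u_\varphi=u_0-\varphi$, which vanishes on $K$. \qed

\begin{theorem}\label{ThAmplitudeCauchy}
Let $K$ be a finite set containing $\supp(M-M_0)$. Let $\Omega$ be a finite set containing all lattice points of $\conv K$ and their neighbors. Then the values of $\mathcal A_M$ on $\mathcal P(U)\times\mathcal P(U')$ determine $\mathcal C_M^0$.
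\end{theorem}

Proof. Fix $\varphi\in\mathcal P(U)$, and choose any $f$ supported in $K$ such that
$$
\langle f,\psi\rangle=\mathcal A_M(\varphi,\psi)\qquad\text{for all }\psi\in\mathcal P(U').
$$
This linear system has finitely many unknowns, and it is solvable because $Wu_\varphi$ is a solution. By Theorem \ref{ThDivision}, $f-Wu_\varphi=L_0w$ with $w\in\D$. By Lemma \ref{LemUCP} applied to $M_0$, $\supp w\subset\conv K$. Now (\ref{Inverse}) and (\ref{LS}) give
$$
\varphi+R_0f=u_\varphi+w .
$$
No boundary bond has an end in $\conv K$. Hence $u_\varphi$ has the same Cauchy data as the known function $\varphi+R_0f$. By Lemma \ref{LemRunge}, applied to $\Omega\cup\partial\Omega$, these data span $\mathcal C^0_M$. \qed


\section{Reconstruction of the medium}

In this section all media are admissible and $\omega\in\C\setminus\{0\}$. The conditions (B-1)--(B-3) are needed only where scattering data are used.

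\subsection{Solutions vanishing in a half space}

\begin{lemma}\label{LemHalf}
For every $\sigma\in\Pi_t$ and $a\in\C^6$, there is a global solution of $L_Mu=0$ such that $u(\sigma)=a$ and $u(n)=0$ for $\ell(n)<t$.
\end{lemma}

Proof. The bilinear pairing $\sum_nw(n)\cdot u(n)$ identifies the space of all functions $\Z^3\to\C^6$ with the algebraic dual of $\D$. The transpose of $L_M$ for this pairing is
$$
-A(P)-\omega M^T=-L_{\widetilde M},\qquad \widetilde M=-M^T,
$$
and $\widetilde M$ is admissible. Let $\D_{<t}$ consist of the elements of $\D$ supported in $\{\ell<t\}$. We need a linear functional on $\D$ which vanishes on $L_{\widetilde M}\D+\D_{<t}$ and takes the value $a\cdot b$ at $b\,\delta_\sigma$ for all $b\in\C^6$. It exists if
\begin{equation}
w\in\D,\quad F\in\D_{<t},\quad L_{\widetilde M}w=b\,\delta_\sigma+F\quad\Longrightarrow\quad b=0.
\label{Dual}
\end{equation}

To prove (\ref{Dual}), put $f=b\,\delta_\sigma+F$. By Lemma \ref{LemUCP}, $w$ vanishes on $\{\ell>t\}$, as does $f$. Let
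$$
S=(\supp w\cap\Pi_t)\cup\{\sigma\}.
$$
Fix $j$, and let $\tau$ be any point of $S$ with maximal $j$-th coordinate. The site $m=\tau+\e_j$ lies in $\Pi_{t+1}$. Three of its neighbors lie in $\Pi_{t+2}$. The other three are $\tau$ and the two sites $\tau+\e_j-\e_k$, $k\ne j$, which belong to $\Pi_t\setminus S$. So Lemma \ref{LemExposed} applies to $\tau$ and $m$. If $\tau\neq\sigma$, then $f(\tau)=0$ and we get $w(\tau)=0$, contrary to $\tau\in S$.

Thus, for each $j$, the point $\sigma$ is the only point of $S$ with maximal $j$-th coordinate. Since the sum of the coordinates is constant on $S$, we have $S=\{\sigma\}$. Now (\ref{Exposed}), for $\widetilde M$, holds at $\sigma$ for $j=1,2,3$. By (\ref{Kernels}), its first identity gives $w(\sigma)=0$, and its second then gives $b=0$. \qed

\subsection{Sources in a single layer}

\begin{lemma}\label{LemLayer}
If $w\in\D$ and $L_Mw$ is supported in one layer $\Pi_t$, then $w=0$.
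\end{lemma}

Proof. By Lemma \ref{LemUCP}, $w$ is supported in $\Pi_t$. The three terms of
$$
L_Mw=\frac1{2i}\sum_jA_jT_jw-\omega Mw-\frac1{2i}\sum_jA_jT_j^{-1}w
$$
are then supported in $\Pi_{t-1}$, $\Pi_t$ and $\Pi_{t+1}$, respectively. So the first and the third vanish. For $w=(E,H)$ and $z=(e^{ix_1},e^{ix_2},e^{ix_3})$, this means
$$
z\times\widehat E(x)=\overline z\times\widehat E(x)=0,\qquad
z\times\widehat H(x)=\overline z\times\widehat H(x)=0 .
$$
The vectors $z$ and $\overline z$ are linearly independent unless $z_1^2=z_2^2=z_3^2$. Hence $\widehat w=0$ almost everywhere. \qed

\begin{lemma}\label{LemComplete}
Let $M_1,M_2$ be admissible, and let $X$ be a finitely supported function with values in the $6\times6$ matrices. If $Xu\in L_{M_2}\D$ for every global solution of $L_{M_1}u=0$, then $X=0$.
\end{lemma}

Proof. Suppose $X\neq0$. Choose $\sigma\in\supp X$ with $t=\ell(\sigma)$ maximal, and $a\in\C^6$ with $X(\sigma)a\neq0$. Let $u$ be given by Lemma \ref{LemHalf} for $M_1$. Then $Xu$ is nonzero and supported in $\Pi_t$. By Lemma \ref{LemLayer} it does not belong to $L_{M_2}\D$. \qed

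\subsection{Uniqueness theorems}

\begin{theorem}\label{ThBoundary}
Let $\Omega\subset\Z^3$ be finite, $\omega\in\C\setminus\{0\}$, and let $M_1$ be admissible. \\
\noindent
(1) If $M_2$ is admissible and $\mathcal C^0_{M_1}\subset\mathcal C_{M_2}$, then $M_1=M_2$ on $\Omega$. In particular, the Cauchy data determine the medium in $\Omega$, and so does the D-N map when it is defined. \\
\noindent
(2) If $\Omega$ meets $p$ layers, there are $6p$ elements of $\mathcal C_{M_1}$, depending on $M_1$, with the following property: every admissible $M_2$ for which $\mathcal C_{M_2}$ contains them equals $M_1$ on $\Omega$.
\end{theorem}

Proof. Put $X=\omega\chi_\Omega(M_1-M_2)$. Let $u_1,u_2$ be solutions in $\Omega$ for $M_1,M_2$ with the same Cauchy data. By (\ref{Current}), $L_{M_1}(\chi_\Omega u_1)=L_{M_2}(\chi_\Omega u_2)$. Therefore
\begin{equation}
Xu_1=L_{M_2}\big(\chi_\Omega u_1-\chi_\Omega u_2\big)\in L_{M_2}\D .
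\label{Difference}
\end{equation}
Assertion (1) now follows from Lemma \ref{LemComplete}.

For (2), fix a layer $\Pi_t$ meeting $\Omega$. By Lemma \ref{LemHalf}, there is a finite-dimensional space $\mathcal V_t$ of global solutions for $M_1$, vanishing on $\{\ell<t\}$, such that evaluation at each $\sigma\in\Omega\cap\Pi_t$ maps $\mathcal V_t$ onto $\C^6$. For each such $\sigma$, the determinant $\det\big(u^{(1)}(\sigma),\dots,u^{(6)}(\sigma)\big)$ is a nonzero polynomial on $\mathcal V_t^6$. Choose six solutions for which all these determinants are nonzero. Doing this for each layer, we obtain $6p$ Cauchy data.

Suppose they lie in $\mathcal C_{M_2}$ and $X\ne0$. Let $\Pi_t$ be the highest layer meeting $\supp X$. For the six solutions attached to it, $Xu^{(k)}$ is supported in $\Pi_t$. By (\ref{Difference}) and Lemma \ref{LemLayer}, $Xu^{(k)}=0$. Hence $X=0$ on $\Pi_t$, a contradiction. \qed

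\begin{theorem}\label{ThScattering}
Let $M_0$ be a positive definite Hermitian matrix, and let $\omega\in(0,\omega_*)$ be regular. Let $M_1,M_2$ be admissible passive media equal to $M_0$ outside a finite set. If
$$
\mathcal A_{M_1}(\varphi,\psi)=\mathcal A_{M_2}(\varphi,\psi)
$$
for all plane waves $\varphi,\psi$ of frequency $\omega$, then $M_1=M_2$. It is enough to have this equality for $\varphi\in\mathcal P(U)$ and $\psi\in\mathcal P(U')$, where $U,U'$ are any two apertures.
\end{theorem}

Proof. Apertures exist by Lemma \ref{LemFresnel} (2). Take a finite set $K$ containing the supports of both perturbations, and take $\Omega$ as in Theorem \ref{ThAmplitudeCauchy}. That theorem gives $\mathcal C^0_{M_1}=\mathcal C^0_{M_2}$. By Theorem \ref{ThBoundary} (1), $M_1=M_2$ on $\Omega$, and hence everywhere. \qed

\medskip
If $Q_\omega$ is irreducible, any neighborhood in $Y$ of a single zero is an aperture. In that case a small piece of one sheet of the Fresnel surface carries enough data.

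\begin{remark}
A cube with $N^3$ sites meets $3N-2$ layers, so Theorem \ref{ThBoundary} (2) uses $18N-12$ Cauchy data. Fewer than $3N/2$ cannot suffice when $\Lambda_{M_1}$ is defined. Indeed, there are $6N^2$ boundary bonds, and each inner trace has four components. For fixed Dirichlet data $g_1,\dots,g_k$, the map $M\mapsto(\Lambda_Mg_1,\dots,\Lambda_Mg_k)$ is holomorphic from a neighborhood of $M_1$ in $\C^{36N^3}$ to $\C^{24kN^2}$. If $k<3N/2$, its fibers have no isolated points.
\end{remark}

\begin{remark}\label{RemA}
Without (A), Theorem \ref{ThBoundary} is false even for diagonal media. Let all neighbors of a site $m$ lie in $\Omega$, and suppose that
$$
\varepsilon_{11}(m-\e_1)=c\neq0,\qquad
\varepsilon_{11}(m+\e_1)=\varepsilon_{22}(m\pm\e_2)=\varepsilon_{33}(m\pm\e_3)=0 .
$$
The divergence equation at $m$ gives $E_1(m-\e_1)=0$ for every solution in $\Omega$. So the space of solutions does not depend on $c$.
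\end{remark}

\subsection{Reconstruction algorithm}\label{SubAlgorithm}
Let $\mathcal J$ be the space of boundary currents $Ju$ computed from $\mathcal C_M$ or from $\mathcal C^0_M$. By (\ref{Current}), $\mathcal J\subset L_M\D$. Let $M^{(t)}$ be the medium equal to $M$ on $\Omega\cap\{\ell>t\}$ and to $I$ elsewhere. Consider the following finite homogeneous linear system for the triple $(v,F,J)$:
\begin{equation}
\left\{
\begin{split}
& L_{M^{(t)}}v=J+F\quad\text{on }\Z^3,\qquad J\in\mathcal J,\\
& \supp v\subset\Omega\cap\{\ell\ge t\},\qquad\supp F\subset\Omega\cap\Pi_t .
\end{split}
\right.
\label{System}
\end{equation}
It involves only the data and the values of $M$ above the layer $\Pi_t$.

\begin{lemma}\label{LemSystem}
Let $\sigma\in\Omega\cap\Pi_t$. \\
\noindent
(1) Every solution of (\ref{System}) satisfies
\begin{equation}
M(\sigma)v(\sigma)=v(\sigma)+\omega^{-1}F(\sigma).
\label{Formula}
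\end{equation}
(2) For every $a\in\C^6$, the system (\ref{System}) has a solution with $v(\sigma)=a$.
\end{lemma}

Proof. (1) Write $J=L_Mv'$ with $v'\in\D$. Since $L_{M^{(t)}}=L_M+\omega(M-M^{(t)})$,
$$
L_M(v-v')=F-\omega\big(M-M^{(t)}\big)v .
$$
The right-hand side is supported in $\Pi_t$. By Lemma \ref{LemLayer}, $v=v'$, so both sides vanish. Evaluating at $\sigma$ gives (\ref{Formula}).

(2) With $u$ from Lemma \ref{LemHalf}, take $v=\chi_\Omega u$, $J=Ju$ and $F=\omega(M-M^{(t)})v$. \qed

\medskip
The medium is therefore found by the following steps.

\medskip\noindent
(1) If scattering data are given, compute $\mathcal C^0_M$ as in the proof of Theorem \ref{ThAmplitudeCauchy}.

\smallskip\noindent
(2) Compute $\mathcal J$ from the Cauchy data, and put $t=\max_\Omega\ell$.

\smallskip\noindent
(3) Solve (\ref{System}). For each $\sigma\in\Omega\cap\Pi_t$, select six solutions whose values $v(\sigma)$ are the standard basis of $\C^6$. Formula (\ref{Formula}) gives the six columns of $M(\sigma)$.

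\smallskip\noindent
(4) Replace $t$ by $t-1$ and return to (3), until all of $\Omega$ is covered.

\subsection{Stability}

\begin{theorem}\label{ThStability}
Let $\mathcal K$ be a compact set of admissible media on a finite set $\Omega$, for each of which the Dirichlet problem is uniquely solvable. Then there is a constant $C=C(\mathcal K,\Omega,\omega)$ such that
$$
\max_{n\in\Omega}|M(n)-M'(n)|\le C\,\|\Lambda_M-\Lambda_{M'}\|,\qquad M,M'\in\mathcal K .
$$
\end{theorem}

Proof. Suppose not. Then there are $M_k\neq M_k'$ in $\mathcal K$ with
$$
\|\Lambda_{M_k}-\Lambda_{M_k'}\|=o\big(\|M_k-M_k'\|\big).
$$
Passing to a subsequence, we may assume that $M_k$ and $M_k'$ converge and that $(M_k-M_k')/\|M_k-M_k'\|\to X\neq0$. The two limit media have the same D-N map, so by Theorem \ref{ThBoundary} they are equal to the same $M$. The D-N map is holomorphic near $M$. It follows that its derivative at $M$ in the direction $X$ vanishes.

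Extend $X$ by zero, and let $u$ be a global solution for $M$. For small $\kappa$, let $u_\kappa$ be the solution in $\Omega$ for $M+\kappa X$ that equals $u$ on $\partial\Omega$. Let $w$ be the derivative of $u_\kappa$ at $\kappa=0$, extended by zero. Then $w$ is supported in $\Omega$, and $L_Mw=\omega Xu$ on $\Omega$. The inner traces of $w$ vanish, so $L_Mw=0$ outside $\Omega$. Thus $Xu\in L_M\D$ for every $u$, and Lemma \ref{LemComplete} gives $X=0$, a contradiction. \qed


\section{Frequencies above the cut-off}

\subsection{Crystals with a reducible Fresnel polynomial}
In this section $M_0={\rm diag}(\varepsilon_0,\mu_0)$, where $\varepsilon_0,\mu_0$ are real symmetric and positive definite. Their axes need not be parallel to each other or to the lattice. The next lemma rests on the classical splitting of waves in a uniaxial crystal into two polarizations.

\begin{lemma}\label{LemPolarization}
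If $\omega_*<\omega<\omega_+$, there is a nonzero $b\in\R^6$, of the form $(b',0)$ or $(0,b')$, such that $b\cdot\varphi(n)=0$ for all $n$ and all plane waves $\varphi$ of frequency $\omega$.
\end{lemma}

Proof. For a real invertible $3\times3$ matrix $S$, we have
$$
S^T\big((Ss)\times(SE)\big)=(\det S)\,s\times E .
$$
So the substitution $(s,E,H)\to(Ss,SE,SH)$ preserves the form of the equations
\begin{equation}
s\times E=\omega\mu_0H,\qquad -s\times H=\omega\varepsilon_0E,
\label{PlaneWave}
\end{equation}
and replaces $\varepsilon_0,\mu_0$ by $S^T\varepsilon_0S/\det S$ and $S^T\mu_0S/\det S$. By simultaneous diagonalization and a rescaling of $S$, we may arrange that these are ${\rm diag}(\varepsilon_1,\varepsilon_2,\varepsilon_3)$ and $I$. In the new variables, $Q_\omega$ is a nonzero multiple of
\begin{equation}
|s|^2\sum_j\varepsilon_js_j^2-\omega^2\sum_j\varepsilon_j(\gamma-\varepsilon_j)s_j^2+\omega^4\varepsilon_1\varepsilon_2\varepsilon_3,
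\qquad\gamma=\varepsilon_1+\varepsilon_2+\varepsilon_3 .
\label{Fresnel}
\end{equation}

By Lemma \ref{LemFresnel} (3), this is a product of two non-proportional quadrics. The $\varepsilon_j$ are not all equal, since otherwise it would be a constant times a square. Up to constants, the top parts of the two factors are therefore the non-proportional irreducible forms $|s|^2$ and $\sum\varepsilon_js_j^2$. The map $s\to-s$ preserves (\ref{Fresnel}) and these top parts. By unique factorization it preserves each factor, so the factors have no linear terms. Thus (\ref{Fresnel}) equals
$$
\big(|s|^2-\alpha\big)\Big(\sum_j\varepsilon_js_j^2-\beta\Big).
$$
Comparing coefficients gives $\alpha\varepsilon_j+\beta=\omega^2\varepsilon_j(\gamma-\varepsilon_j)$ for $j=1,2,3$. The three $\varepsilon_j$ solve one quadratic equation, so two of them coincide, say $\varepsilon_1=\varepsilon_2$. The factors are then
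$$
q_1=|s|^2-\omega^2\varepsilon_1,\qquad
q_2=\varepsilon_1(s_1^2+s_2^2)+\varepsilon_3s_3^2-\omega^2\varepsilon_1\varepsilon_3 .
$$

A solution of (\ref{PlaneWave}) satisfies $s\cdot H=0$ and $\sum\varepsilon_js_jE_j=0$. Eliminating the other components from the third components of (\ref{PlaneWave}), we obtain
\begin{equation}
q_1(s)H_3=0,\qquad q_2(s)E_3=0 .
\label{TETM}
\end{equation}

Return to the original variables, and take $\omega'\in(\omega_*,\omega)$. At the frequency $\omega'$, one of the two factors has no zero in $Y$. By dilation, at the frequency $\omega$ the same factor has no zero in $\overline Y$. By (\ref{TETM}), either $(S^{-1}H)_3=0$ for all plane waves or $(S^{-1}E)_3=0$ for all plane waves. \qed

\subsection{Invisible perturbations}

\begin{theorem}\label{ThInvisible}
Let $M_0={\rm diag}(\varepsilon_0,\mu_0)$ be as above, and let $\omega_*<\omega<\omega_+$. Take $b$ from Lemma \ref{LemPolarization}. For any finitely supported function $c\ge0$ on $\Z^3$, the medium
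$$
M(n)=M_0+c(n)\,b\,b^T
$$
is real symmetric, positive definite and block diagonal, and every plane wave $\varphi$ of frequency $\omega$ satisfies $L_M\varphi=0$. If $\omega$ is regular and $c$ is sufficiently small on a fixed finite support, then (\ref{LS}) is uniquely solvable and $\mathcal A_M=\mathcal A_{M_0}=0$.
\end{theorem}

Proof. The properties of $M$ are clear from the form of $b$. By Lemma \ref{LemPolarization}, $W\varphi=\omega c\,(b\cdot\varphi)\,b=0$. Hence $L_M\varphi=0$, and $u_\varphi=\varphi$ solves (\ref{LS}). For small $c$, the operator $WR_0$ has norm less than one on functions supported in the fixed finite set, so this is the only solution. Formula (\ref{Amplitude}) now gives $\mathcal A_M=0$. \qed

\medskip
For example, let $\varepsilon_0={\rm diag}(1,1,2)$ and $\mu_0=I$. Then
$$
q_1=|s|^2-\omega^2,\qquad q_2=s_1^2+s_2^2+2s_3^2-2\omega^2,
$$
so $\omega_*=\sqrt2$ and $\omega_+=\sqrt3$. At a regular frequency below $\sqrt2$, the amplitude determines every finitely supported perturbation satisfying (A) and (B-2). Between $\sqrt2$ and $\sqrt3$, all plane waves have $E_3=0$, and they pass unchanged through any perturbation of $\varepsilon_{33}$.


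\end{document}
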